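\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fP}{\mathfrak P}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\ba}{\mathbf a}
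\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\cl}{\overline}

\begin{document}

\title[Constancy of Hilbert coefficients]{Constancy of the Hilbert coefficients of parameters with a common integral closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos proved that the minimal reductions of an $\m$-primary ideal have the same first Hilbert coefficient if their blow-ups are all Cohen-Macaulay. We show that they then have the same Hilbert polynomial, and we replace the hypothesis by a necessary and sufficient condition. We also characterize the local rings in which the first coefficient has uniformly bounded variation on integral closure classes, and those in which it is constant on such classes inside a high power of the maximal ideal.
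\end{abstract}

\maketitle

\section{Introduction}

This paper gives necessary and sufficient conditions for the Hilbert coefficients of parameter ideals to depend only on the integral closure. We begin with some notation.

Let $A$ be a Noetherian local ring with maximal ideal $\m$, infinite residue field $k$, and $d=\dim A\ge 2$. (The questions below are trivial in dimension one.) The Hilbert coefficients of a parameter ideal $Q$ are defined by
$$\ell(A/Q^{n+1})=\sum_{i=0}^d(-1)^i\e^i_Q(A)\binom{n+d-i}{d-i}\qquad(n\gg0).$$
For an $\m$-primary ideal $I$ with integral closure $\cl I$ we put
$$\Gamma(I)=\{\e^1_Q(A)\mid Q\text{ is a minimal reduction of }I\},\qquad \Lambda(I)=\Gamma(\cl I).$$
Vasconcelos showed that $\Lambda(I)$ is finite and asked the following; see \cite{V} and \cite[Problem 1.1]{G2}.

\begin{prob}\label{prob}
Does $\sharp\Lambda(I)=1$ hold for all $\m$-primary ideals $I$ of $A$?
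\end{prob}

The closest earlier work is that of Ghezzi, Goto, Hong, Ozeki, Phuong, and Vasconcelos \cite{G2}. Write $\calR(Q)=A[Qt]$ for the Rees algebra and $\gr_Q(A)$ for the associated graded ring of $Q$. Their Theorem 1.2 states that $\sharp\Gamma(I)=1$ under the condition
\begin{itemize}
\item[$(\sharp)$] $\Proj\calR(Q)$ is Cohen-Macaulay for every minimal reduction $Q$ of $I$.
\end{itemize}
This condition forces $A$ to be generalized Cohen-Macaulay. Their Theorem 1.3 yields generalized Cohen-Macaulay rings for which Problem \ref{prob} has a negative answer, and their Corollary 4.2 gives an affirmative answer for sequentially Cohen-Macaulay rings. If $Q$ ranges over \emph{all} parameter ideals of an unmixed ring $A$, the picture is complete: $\e_Q^1(A)$ is bounded exactly when $A$ is generalized Cohen-Macaulay, and constant exactly when $A$ is Buchsbaum \cite{G1,G3,GO}.

We now describe our results in the order in which they are proved. Let $Q=(\bx,y)$ be a parameter ideal, where $\bx=x_1,\dots,x_{d-1}$. The forms $x_it$ cut out one point of the closed fiber $\mathbb P^{d-1}_k$ of $\Proj\calR(Q)$. We denote the local ring of $\Proj\calR(Q)$ at this point by $\calO(\bx;Q)$. Section 2 relates $\e^1_Q(A)$ to this ring, and in Section 3 we prove the following.

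\begin{thm}\label{A}
For an $\m$-primary ideal $I$ the following are equivalent.
\begin{enumerate}
\item $\e^1_Q(A)$ is the same for all minimal reductions $Q$ of $I$.
\item Whenever $Q=(\bx,y)$ and $Q'=(\bx,y')$ are minimal reductions of $I$ and $\calO(\bx;Q)$ is Cohen-Macaulay, so is $\calO(\bx;Q')$.
\end{enumerate}
Assume that these conditions hold, and let $1\le r\le d$. If for every minimal reduction $Q$ of $I$ the scheme $\Proj\gr_Q(A)$ has no embedded component of dimension $\ge d-r$, then $\e^0_Q(A),\dots,\e^r_Q(A)$ are all independent of $Q$.
\end{thm}

Condition $(\sharp)$ implies (2) and excludes embedded components. Thus the conclusion of \cite[Theorem 1.2]{G2} extends to every coefficient.

\begin{cor}\label{Acor}
Under condition $(\sharp)$ all minimal reductions of $I$ have the same Hilbert polynomial.
\end{cor}

In Sections 4 and 5 we let $I$ vary. Let $U$ be the largest ideal of the completion $\widehat A$ having dimension $<d$ as a module, and put $B=\widehat A/U$. Thus $B=\widehat A$ when $A$ is unmixed.

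\begin{thm}\label{B}
The following are equivalent.
\begin{enumerate}
\item $\sup_I\sharp\Lambda(I)<\infty$.
\item $\sup_I\,[\max\Lambda(I)-\min\Lambda(I)]<\infty$.
\item $B_\p$ is a Buchsbaum ring for every non-maximal prime $\p$ of $B$.
\end{enumerate}
\end{thm}

Let $K^i$ be the Matlis dual of $\rmH^i_\m(B)$. Under condition (3) the non-Cohen-Macaulay locus of $B$ has dimension at most one. If it is a curve, the modules $K^i/\rmH^0_\m(K^i)$ with $i<d$ are torsionfree over the reduced ring of this curve, and we let $V$ be the normalization of that ring. Otherwise these modules vanish and we put $V=0$.

\begin{thm}\label{C}
The following are equivalent.
\begin{enumerate}
\item There is an $N$ such that $\e^1_Q(A)=\e^1_{Q'}(A)$ for all parameter ideals $Q,Q'\subseteq\m^N$ with $\cl Q=\cl{Q'}$.
\item There is an $N$ such that $\ell(B/Q^nB)=\ell(B/Q'^nB)$ for all $n\geq1$ and all parameter ideals $Q,Q'\subseteq\m^N$ of $A$ with $\cl Q=\cl{Q'}$.
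\item $B_\p$ is Buchsbaum for every non-maximal prime $\p$ of $B$, and $K^i/\rmH^0_\m(K^i)$ is a $V$-module for every $i<d$.
\end{enumerate}
\end{thm}

When $\widehat A$ is reduced, the ideals $\cl{\m^n}$ are cofinal with the powers of $\m$ by a theorem of Rees. Theorem \ref{C} then settles Problem \ref{prob} for ideals in a high power of $\m$. This restriction on the ideals cannot be dropped, by \cite[Example 5.3]{G2}. We do not obtain a structural description of all rings for which Problem \ref{prob} holds without restriction, but we do so for power series rings.

\begin{cor}\label{D}
Let $A=A_0[[t]]$. Then Problem \ref{prob} has an affirmative answer for $A$ if and only if the quotient $B_0$ of $\widehat{A_0}$ by its largest ideal of dimension $<\dim A_0$ is Buchsbaum.
\end{cor}

For instance, take $A_0=k[[X,Y,Z,W]]/[(X,Y)\cap(Z,W)]$. The answer is affirmative for $A_0[[t]]$, in which no ideal satisfies $(\sharp)$, whereas $\sharp\Lambda(I)$ is unbounded in $A_0[[t_1,t_2]]$. Section 6 contains two examples showing that Theorem \ref{A} and Corollary \ref{Acor} are sharp.

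Throughout, $\ell$ denotes length and $\rmH_i(\bx;M)$ denotes Koszul homology. A local ring is unmixed if all associated primes of its completion have the same dimension.

\section{A formula for $\e^1_Q(A)$}

We call $\bx=x_1,\dots,x_{d-1}$ \emph{admissible} if it is part of a system of parameters of $A$ and $\rmH_i(\bx;A)$ has finite length for all $i\ge1$. In that case we put
$$h_A(\bx)=\ell\big(\rmH^0_\m(A/(\bx))\big)+\sum_{i\ge1}(-1)^i\ell(\rmH_i(\bx;A)).$$
This number is unchanged by an invertible change of the generators of $(\bx)$.

\begin{lem}\label{h}
Let $\bx$ be admissible.
\begin{enumerate}
\item Write $\bx=\bu,v$ with $v=x_{d-1}$, and suppose that $\rmH_i(\bu;A)$ has finite length for all $i\ge1$. Put $C=\rmH^1_\m(A/(\bu))$. Then $(0):_Cv$ is a quotient of $\rmH^0_\m(A/(\bx))$ and has length $h_A(\bx)$.
\item $h_A(\bx)\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M=A/(\bu)$. An endomorphism of a module of finite length has kernel and cokernel of equal length. Hence the long exact sequence of Koszul homology shows that $(0):_Mv$ has finite length and that
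$$\sum_{i\ge1}(-1)^i\ell(\rmH_i(\bx;A))=-\ell((0):_Mv).$$
Both assertions now follow from the exact sequence
$$0\to(0):_Mv\to\rmH^0_\m(M)\xrightarrow{v}\rmH^0_\m(M)\to\rmH^0_\m(M/vM)\to(0):_Cv\to0.$$

(2) Suppose that $j<d-2$ and that the higher Koszul homology of $x_1,\dots,x_j$ has finite length. If $\p\ne\m$ is associated to $A/(x_1,\dots,x_j)$, then $\depth A_\p=j$. Thus $\p\not\supseteq(\bx)$, since otherwise $\bx$ would be $A_\p$-regular. By prime avoidance we may add an element of $(x_{j+2},\dots,x_{d-1})$ to $x_{j+1}$ so that it lies in none of these primes. Repeating this step, we reach the situation of (1).
\end{proof}

For the rest of this section let $Q=(\bx,y)$ be a parameter ideal. Put $\xi_i=x_i/y\in A_y$ and $\xi=\xi_1,\dots,\xi_{d-1}$, so that
$$\calO=\calO(\bx;Q)=A[\xi]_{(\m,\xi)}.$$
The element $y$ is $\calO$-regular, and $\calO/y\calO$ is the local ring of $\Proj\gr_Q(A)$ at a closed point. Hence $\dim\calO=d$ and $\xi,y$ is a system of parameters of $\calO$. The next proof uses Serre's filtration of the Koszul complex \cite[Chapter IV]{Se}.

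\begin{prop}\label{formula}
The sequence $\bx$ is admissible in $A$ if and only if $\xi$ is admissible in $\calO$. In that case
$$-\e^1_Q(A)=h_A(\bx)-h_\calO(\xi).$$
\end{prop}

\begin{proof}
The ring $A[\xi]/(\xi)$ is a quotient of $A/(\bx)$. Thus $\rmH_i(\xi;\calO)=\rmH_i(\xi;A[\xi])$ is a finitely generated $A/(\bx)$-module. After inverting $y$ it is isomorphic to $\rmH_i(\bx;A)_y$. As $y$ is a parameter of $A/(\bx)$, the first assertion follows.

Let $\mathbb K$ be the Koszul complex of $\bx$ over $A$, and let $\mathbb L^n$ be the subcomplex with terms $Q^{n-i}\mathbb K_i$. Then $\rmH_i(\mathbb L^n)$ is the component of degree $n$ of $\rmH_i(\bx t;\calR(Q))$, which is a finitely generated graded module over $A[yt]$. Multiplication by $yt$ is therefore bijective in large degrees, and
$$\rmH_i(\mathbb L^n)\cong\rmH_i(\xi;\calO)\qquad(n\gg0).$$
The map $\rmH_0(\mathbb L^n)\to A/(\bx)$ has kernel of finite length, since $\mathbb K/\mathbb L^n$ has finite length. Its image $y^n(A/(\bx))$ has no $\m$-torsion for $n\gg0$. Its kernel is therefore isomorphic to $\rmH^0_\m(\calO/(\xi))$. Its cokernel $A/(\bx,y^n)$ has length
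$$n\,\e^0_{(y)}(A/(\bx))+\ell\big(\rmH^0_\m(A/(\bx))\big)\qquad(n\gg0).$$
By the long exact homology sequence, the Euler characteristic of $\mathbb K/\mathbb L^n$ is
$$n\,\e^0_{(y)}(A/(\bx))+h_A(\bx)-h_\calO(\xi).$$
Computed from the terms of the complex, it is
$$\sum_i(-1)^i\binom{d-1}{i}\ell(A/Q^{n-i})=n\,\e^0_Q(A)-\e^1_Q(A).$$
Comparing constant terms gives the formula.
\end{proof}

\begin{cor}\label{cm}
\begin{enumerate}
\item If $\bx$ is admissible, then $-\e^1_Q(A)\le h_A(\bx)$.
\item If $\calO$ is Cohen-Macaulay, then $\bx$ is admissible and $-\e^1_Q(A)=h_A(\bx)$.
\item The converse of $(2)$ holds if $\calO$ is unmixed.
\item If $\bx$ is admissible and $y\,\rmH^0_\m(A/(\bx))=(0)$, then $\calO$ is Cohen-Macaulay.
\end{enumerate}
\end{cor}

\begin{proof}
Assertions (1) and (2) follow from Proposition \ref{formula} and Lemma \ref{h} (2).

(3) We have $h_\calO(\xi)=0$, so (1) applied to $\calO$ gives $\e^1_{(\xi,y)}(\calO)\ge0$. An unmixed local ring having a parameter ideal with non-negative first Hilbert coefficient is Cohen-Macaulay \cite[Theorem 2.1]{G1}.

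(4) If $f\in A$ and $yf\in(\bx)$, then $f\in(\xi)\calO$. Thus the surjection $A/(\bx)\to\calO/(\xi)$ kills $\rmH^0_\m(A/(\bx))$. It is bijective after inverting $y$, so $y$ is regular on $\calO/(\xi)$. The modules $\rmH_i(\xi;\calO)$ with $i\geq1$ have finite length and do not contribute to the Euler characteristic of $\xi,y$. Hence $\e^0_{(\xi,y)}(\calO)=\ell(\calO/(\xi,y))$, and $\calO$ is Cohen-Macaulay.
\end{proof}

\begin{lem}\label{unm}
Suppose that $A$ is complete. Then $\calO$ is unmixed if and only if $(\bx)$ is a reduction of $Q$ modulo every $\p\in\Ass A$ with $\dim A/\p<d$.
\end{lem}

\begin{proof}
Since $\calO$ is a quotient of a regular local ring, unmixedness can be tested on $\Ass\calO$. The quotients of $A[\xi]$ by its associated primes are the domains $(A/\p)[\xi]$ with $y\notin\p\in\Ass A$. The ideal $(\m,\xi)$ becomes the unit ideal in such a domain exactly when $y^n\in\m Q^n+(\bx)Q^{n-1}+\p$ for some $n$. By Nakayama's lemma this means that $(\bx)$ is a reduction of $Q$ modulo $\p$, which is also the case when $y\in\p$. For each of the other primes $\p$, the dimension formula gives $\dim(A/\p)[\xi]_{(\m,\xi)}=\dim A/\p$.
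\end{proof}

\section{The criterion and the higher coefficients}

In this section we prove Theorem \ref{A}. Fix an $\m$-primary ideal $I=(f_1,\dots,f_m)$. A statement holds for \emph{general} $\alpha\in A^s$ if it holds whenever the residue class of $\alpha$ lies in a suitable non-empty Zariski open subset of $k^s$. We need the following standard consequence of generic freeness.

\begin{lem}\label{gen}
Let $Z=Z_1,\dots,Z_s$ be indeterminates, and let $\mathcal Q\subseteq IA[Z]$ be an ideal generated by $d$ elements. For $\alpha\in A^s$ let $Q_\alpha$ be its image under $Z\mapsto\alpha$. Suppose that some $Q_\alpha$ is a reduction of $I$. Then, for general $\alpha$, the ideal $Q_\alpha$ is a reduction of $I$ and
$$\ell(I^n/Q_\alpha^n)=\ell\big((I^nA[Z]/\mathcal Q^n)_{\m A[Z]}\big)\quad\text{for all }n.$$
\end{lem}

\begin{proof}
By Nakayama's lemma there are $r\geq0$ and $g\in A[Z]\setminus\m A[Z]$ such that $I^{r+1}=\mathcal QI^r$ in $A[Z]_g$. The module $L=\bigoplus_n(I^nA[Z]/\mathcal Q^n)_g$ is then finitely generated over $\calR(\mathcal Q)_g$ and is killed by $I^r$. After replacing $g$ by a multiple, we may assume that the finitely many non-zero modules $\m^iL/\m^{i+1}L$ are free over $k[Z]_g$. If $g(\alpha)$ is a unit, then $Q_\alpha$ is a reduction of $I$ and $Z-\alpha$ is a regular sequence on each of these modules. Both lengths in the statement therefore equal $\sum_i\rank(\m^iL_n/\m^{i+1}L_n)$.
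\end{proof}

We apply this to the ideal generated by $\sum_jZ_{ij}f_j$ for $1\le i\le d$. It shows that $d$ general elements of $I$ generate a reduction $Q$ whose Hilbert function $\gamma(n)=\ell(A/Q^n)$ does not depend on their choice. The next result compares an arbitrary reduction with a general one. The depth argument in its proof is the one familiar from Hironaka's flatness lemma; compare \cite{K}.

\begin{prop}\label{spec}
Let $Q$ be a minimal reduction of $I$. For $n\gg0$ the function $\ell(A/Q^n)-\gamma(n)$ is either zero or a polynomial whose degree is the dimension of an irreducible or embedded component of $\Proj\gr_Q(A)$.
\end{prop}

\begin{proof}
Write $Q=(a_1,\dots,a_d)$ and take general $b_1,\dots,b_d\in I$. In $A'=A[\tau]_{(\m,\tau)}$ let $\mathcal Q$ be generated by the elements $a_i'=a_i+\tau(b_i-a_i)$. By Nakayama's lemma $\mathcal Q$ is a reduction of $IA'$. Thus
$$L=\bigoplus_nI^nA'/\mathcal Q^n$$
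is killed by a power of $\m$ and is a finitely generated graded module over $S=A'[T_1,\dots,T_d]$, where $T_i$ acts as $a'_it$. We have $L/\tau L=\calR(I)/\calR(Q)$.

For general $c\in A$ the elements $a_i+c(b_i-a_i)$ are general in $I$. Hence Lemma \ref{gen} gives $\ell((L_n)_{\m A'})=\gamma(n)-\ell(A/I^n)$. Since $A'/\m A'$ is a discrete valuation ring with parameter $\tau$, this length also equals $\ell(L_n/\tau L_n)-\ell((0):_{L_n}\tau)$. Consequently
$$\ell(A/Q^n)-\gamma(n)=\ell((0):_{L_n}\tau).$$
Suppose that this function is not eventually zero. Its degree is then $\dim\Proj S/\fP$ for some minimal prime $\fP$ of the module $(0):_L\tau$. This prime contains $\m$ and $\tau$ and omits some $T_i$. It suffices to show that $\fP$ is associated to $\gr_Q(A)$.

Let $H$ be the $\tau$-power torsion submodule of $L_\fP$. It is non-zero and has finite length, by the choice of $\fP$. Since $\tau$ is regular on $L_\fP/H$, the non-zero module $H/\tau H$ embeds in $(L/\tau L)_\fP$. So the latter module has depth zero. On the other hand $a_i\in\fP$ is regular on $\calR(I)_\fP$ and on $\calR(Q)_\fP$, because $a_it$ has been inverted. The exact sequence
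$$0\to\calR(Q)\to\calR(I)\to L/\tau L\to0$$
now gives $\depth\calR(Q)_\fP=1$. Hence $\gr_Q(A)_\fP=\calR(Q)_\fP/(a_i)$ has depth zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
$(1)\Rightarrow(2)$. By Corollary \ref{cm} (2), $\bx$ is admissible and
$$h_A(\bx)=-\e^1_Q(A)=-\e^1_{Q'}(A).$$
Passing to $\widehat A$ changes neither these equalities nor the Cohen-Macaulayness of the two local rings, so we may assume that $A$ is complete. The condition in Lemma \ref{unm} is the same for $Q$ and $Q'$, both being reductions of $I$. Hence $\calO(\bx;Q')$ is unmixed, and it is Cohen-Macaulay by Corollary \ref{cm} (3).

$(2)\Rightarrow(1)$. Let $g$ be the first Hilbert coefficient of a general reduction. We prove the following by descending induction on $j$.
\begin{itemize}
\item[$(*_j)$] There is a non-empty open set $\Omega_j\subseteq k^{jm}$ with this property: if $Q=(a_1,\dots,a_d)$ is a reduction of $I$, and $a_1,\dots,a_j$ can be written in terms of $f_1,\dots,f_m$ by a matrix whose residue lies in $\Omega_j$, then $\e^1_Q(A)=g$.
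\end{itemize}
We know $(*_d)$, and $(*_0)$ is assertion (1). Assume $(*_{j+1})$ and let $\Omega_j$ be the projection of $\Omega_{j+1}$. It is open because $k$ is infinite. Take $Q$ as in $(*_j)$ and put
$$x_i=a_i+c_ia_d\qquad(1\le i\le d-1)$$
with general $c\in A^{d-1}$. The matrix of $x_1,\dots,x_j$ still has residue in $\Omega_j$, since this holds for $c=0$. Moreover $\calO(\bx;Q)$ is Cohen-Macaulay. Indeed, the Cohen-Macaulay locus of $\Proj\gr_Q(A)$ is a dense open subset of $\mathbb P^{d-1}_k$, and $\bx$ defines the point $(-c_1:\dots:-c_{d-1}:1)$.

Now take a general $y'\in I$. Then $Q'=(\bx,y')$ is a reduction of $I$ by Lemma \ref{gen}, and the matrix of $x_1,\dots,x_j,y'$ has residue in $\Omega_{j+1}$. Thus $\e^1_{Q'}(A)=g$. By (2) the ring $\calO(\bx;Q')$ is Cohen-Macaulay, so Corollary \ref{cm} (2) gives $\e^1_Q(A)=-h_A(\bx)=\e^1_{Q'}(A)=g$.

For the last assertion, note that by (1) the polynomial in Proposition \ref{spec} has degree at most $d-2$. The scheme $\Proj\gr_Q(A)$ is irreducible of dimension $d-1$. So the polynomial is zero, or its degree is the dimension of an embedded component and is less than $d-r$. In either case $\e^0_Q(A),\dots,\e^r_Q(A)$ take their general values.
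\end{proof}

\section{Unbounded variation}

Extension to $\widehat A$ is a bijection on $\m$-primary ideals which respects parameter ideals, integral closures, and colengths. So in Sections 4 and 5 we assume that $A$ is complete. With $B=A/U$ and $K^i$ as in the introduction, put
$$\fb=\prod_{i<d}\big[(0):_AK^i\big]\qquad\text{and}\qquad\fa=\sqrt\fb .$$
We use three standard facts.
\begin{enumerate}
\item[(F1)] The ideal $\fa$ defines the non-Cohen-Macaulay locus of $B$. Since $B$ is unmixed, $K^0=(0)$ and $\dim K^i\le i-1$ for $0<i<d$. In particular $\dim A/\fa\le d-2$. This follows from local duality; see \cite[Section 8.1]{BH}.
\item[(F2)] If $\bx=x_1,\dots,x_{d-1}$ is part of a system of parameters of $B$, then $\fb$ kills $\rmH^0_\m(B/\bx B)$. This is due to Schenzel; see \cite[Corollary 8.1.4]{BH}.
\item[(F3)] The difference $\e^1_Q(A)-\e^1_Q(B)$ depends only on $\cl Q$. Indeed, by the Artin--Rees lemma it equals $-\e^0_Q(U)$ if $\dim U=d-1$, and it is zero otherwise.
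\end{enumerate}
Since $B$ is equidimensional and catenary, a part of a system of parameters of $B$ contained in a prime $\p$ is also part of a system of parameters of $B_\p$.

All our negative results come from the following lemma.

\begin{lem}\label{key}
Let $Q=(\bu,z,z')$ be a parameter ideal of $A$, where $\bu=u_1,\dots,u_{d-2}$ and $z,z'\in\fb$. Then $C=\rmH^1_\m(B/\bu B)$ has finite length. If $Q$ is a reduction of $I$, then
$$\sharp\Gamma(I)\ge\sharp\{\ell(wC)\mid w\in I\}.$$
\end{lem}

\begin{proof}
No prime other than $\m$ contains $\fb+(\bu)$. By (F1) the higher Koszul homology of $\bu$ on $B$ therefore has finite length, and $\bu,v$ is admissible in $B$ whenever it is part of a system of parameters. By Lemma \ref{h} (1) and (F2), $\fb$ kills $(0):_Cz^n$ for all $n$. Thus $\fb C=(0)$. The Artinian module $C$ is then killed by $Q$, so it has finite length.

Let $w\in I$. By Lemma \ref{gen} there is a unit $\lambda$ such that $Q'=(\bu,z+\lambda w,z')$ is a reduction of $I$. From (F2), Corollary \ref{cm} (4) and (2), and Lemma \ref{h} (1), we obtain
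$$-\e^1_{Q'}(B)=h_B(\bu,z+\lambda w)=\ell((0):_Cw)=\ell(C)-\ell(wC).$$
The inequality follows by (F3).
\end{proof}

\begin{thm}\label{neg}
Suppose that $B_\p$ is not Buchsbaum for some non-maximal prime $\p$ of $B$. Then for every $N\geq1$ the number $\sharp\Gamma(I)$ is unbounded on the $\m$-primary ideals $I\subseteq\m^N$.
\end{thm}

\begin{proof}
We regard $\p$ as a prime of $A$. A Buchsbaum ring is Cohen-Macaulay on its punctured spectrum, so we may enlarge $\p$ and assume $\dim A/\p=1$. The ring $R=B_\p$ is unmixed of dimension $d-1$ and is not Cohen-Macaulay. Hence $d\ge3$ and $\p\supseteq\fa$. Goto and Ozeki proved that an unmixed local ring of dimension at least two is Buchsbaum if all its parameter ideals have the same first Hilbert coefficient (\cite{GO}; see also \cite[Theorem 5.4]{G3}). So $R$ has parameter ideals $\q,\q'$ with $\e^1_\q(R)\ne\e^1_{\q'}(R)$.

\smallskip
\emph{Step 1.} We find $\varepsilon\in\p$ and a part $\bv=v_1,\dots,v_{d-3}$ of a system of parameters of $A$, contained in $\p\cap\m^N$, such that
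$$\dim A/(\fa+(\bv))\le1\qquad\text{and}\qquad\varepsilon\,\rmH^1_{\p R}(R/\bv R)\ne(0).$$

Let $J$ and $J'$ be the intersections with $\m^N$ of the preimages of $\q$ and $\q'$ in $A$. They have radical $\p$, and $JR=\q$, $J'R=\q'$. We choose $\bx=x_1,\dots,x_{d-2}$ in $J$ and $\bx'=x'_1,\dots,x'_{d-2}$ in $J'$, one element at a time, so that the following hold.
\begin{enumerate}
\item[(a)] Every sequence $\mathbf w$ formed by $j\le d-2$ of the chosen elements satisfies $\dim A/(\mathbf w)=d-j$ and $\dim A/(\fa+(\mathbf w))\le\max\{d-2-j,1\}$.
\item[(b)] The class $x_i^*$ of $x_i$ in $\q/\q^2$ lies in no relevant associated prime of $\gr_\q(R)/(x_1^*,\dots,x_{i-1}^*)$, and likewise for $\bx'$ and $\q'$.
\end{enumerate}
For (a), each new element must avoid finitely many primes of dimension at least two. For (b), it must avoid finitely many proper subideals of $J$ or $J'$. This is possible because, $k$ being infinite, no ideal of $A$ is a finite union of proper subideals.

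By (b), $\bx$ is part of a minimal system of generators of $\q$ and $\calO(\bx;\q)$ is Cohen-Macaulay. The same is true of $\bx'$ and $\q'$. Thus $h_R(\bx)\ne h_R(\bx')$ by Corollary \ref{cm} (2). By (a) and (F1), any $d-3$ of the chosen elements have higher Koszul homology of finite length over $R$, and any $d-2$ of them are admissible in $R$.

Pass from $\bx$ to $\bx'$ by exchanging one element at a time. At some exchange, say of $x_j$ for $x'_j$, the value of $h_R$ changes. Let $\bv$ consist of the $d-3$ elements kept at that exchange. By Lemma \ref{h} (1), $x_j$ and $x'_j$ cannot both kill $\rmH^1_{\p R}(R/\bv R)$. We let $\varepsilon$ be one that does not.

\smallskip
\emph{Step 2.} Since $\dim A/(\fb+(\bv))\le1$, there are $z,z'\in\fb\cap\m^N$ with $\dim A/(\bv,z,z')=1$. Then $\p$ is a minimal prime of $(\bv,z,z')$. After multiplying $\varepsilon$ by an element outside $\p$, we may assume that $\varepsilon^m\in(\bv,z,z')$ for some $m\ge2$. Choose $s\in\m^N$ outside the minimal primes of $(\bv,z,z')$ and outside the non-maximal associated primes of $B/\bv B$.

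Let $M$ be the Matlis dual of $\rmH^2_\m(B/\bv B)$, and let $M'$ be its quotient by its $s$-power torsion. By local duality and Step 1 we have $\varepsilon M_\p\ne(0)$. As $s\notin\p$, this gives $\varepsilon M'\neq(0)$, so $\varepsilon M'\not\subseteq s^cM'$ for some $c$. Since $s$ is $M'$-regular,
\begin{equation}\label{nonzero}
\varepsilon s^jM\not\subseteq s^nM\qquad\text{for }0\leq j\le n-c.
\end{equation}

Let $r\ge c$ and $n=mr$. Put $Q=(\bv,s^n,z,z')$ and $w_j=\varepsilon s^j$. We have
$$w_{n-r}^m=\varepsilon^m(s^n)^{m-1}\in Q^m,$$
so $Q$ is a reduction of $I=Q+(w_{n-r})\subseteq\m^N$. The module $C=\rmH^1_\m(B/(\bv,s^n)B)$ maps onto the kernel of $s^n$ on $\rmH^2_\m(B/\bv B)$, and this kernel is dual to $M/s^nM$. By \eqref{nonzero}, $w_jC\ne(0)$ for $j\le n-c$. By Nakayama's lemma the lengths $\ell(w_jC)$ strictly decrease for $n-r\le j\le n-c$. Lemma \ref{key} gives $\sharp\Gamma(I)\ge r-c+1$, and $r$ is arbitrary.
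\end{proof}

\section{Rings which are Buchsbaum on the punctured spectrum}

In this section we prove Theorems \ref{B} and \ref{C} and Corollary \ref{D}. We first express the Hilbert function in terms of a truncated dualizing complex. For $d=2$ this is the computation in \cite[Section 2]{G2}.

Complexes are indexed homologically. Thus $M[l]$ is the module $M$ placed in degree $l$. Let $\omega$ be the normalized dualizing complex of $A$, so that $\rmH_i(\mathbf R\!\Hom_A(B,\omega))=K^i$. Let $D$ be the truncation defined by the triangle
$$K^d[d]\to\mathbf R\!\Hom_A(B,\omega)\to D\to K^d[d+1].$$
Let $P$ be a complex of finitely generated free modules in degrees $0,\dots,m$, and put $P^*=\Hom_A(P,A)$. The complex $P^*\otimes K^d[d]$ lies in degrees $\ge d-m$. Local duality therefore gives
\begin{equation}\label{dual}
\rmH^i_\m(P\otimes B)^\vee\cong\rmH_i(P^*\otimes D)\qquad(i<d-m),
\end{equation}
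where the left side is the Matlis dual of local hypercohomology.

Consider the Eagon--Northcott resolution of $\mathbb Z[T]/(T)^n$ over $\mathbb Z[T]=\mathbb Z[T_1,\dots,T_d]$. It has length $d$, its differentials have entries in $(T)$, and the sum $\beta_n$ of its ranks is $O(n^{d-1})$. For a parameter ideal $Q$ generated by $\ba=a_1,\dots,a_d$, let $\mathbb F^n(\ba)$ be the base change of this resolution under $T_i\mapsto a_i$. For a complex $Y$ with finitely generated total homology put
$$\psi_n(\ba;Y)=\sum_{j\ge1}(-1)^{j-1}\ell\big(\rmH_{-j}(\mathbb F^n(\ba)^*\otimes Y)\big).$$
The module $\mathbb Z[T]/(T)^n$ is filtered by $\binom{n+d-1}{d}$ copies of $\mathbb Z[T]/(T)$. By Serre's formula for the multiplicity, the Euler characteristic of $\mathbb F^n(\ba)\otimes B$ is thus $\e^0_Q(B)\binom{n+d-1}d$. The homology of this complex has finite length, so \eqref{dual} yields
\begin{equation}\label{hilb}
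\ell(B/Q^nB)=\e^0_Q(B)\binom{n+d-1}{d}+\psi_n(\ba;D)\qquad(n\ge1).
\end{equation}

\begin{lem}\label{dvr}
Let $V$ be a module-finite $A$-algebra which is a product of discrete valuation rings. Let $Y$ be a finite direct sum of shifts of finitely generated $V$-modules. Then $\psi_n(\ba;Y)$ depends on $\ba$ only through $\cl Q$.
\end{lem}

\begin{proof}
We have $QV=\cl QV=gV$ for some $g\in V$, and a matrix in $\mathrm{GL}_d(V)$ carries $\ba$ to $(g,0,\dots,0)$. The ideal $(T)^n$ of $V[T]$ is stable under linear changes of variables. Hence $\mathbb F^n(\ba)\otimes V$ is homotopy equivalent to the corresponding complex over $V$ for $(g,0,\dots,0)$.
\end{proof}

The next lemma is in the spirit of the splitting theorem of Cuong and Quy \cite{CQ}. We call a complex $P$ of finitely generated free modules \emph{$c$-deep} if it lies in at most $d+1$ consecutive degrees and $\partial P\subseteq\m^cP$.

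\begin{lem}\label{van}
Let $M$ be a finitely generated module, and let $Z$ be a bounded complex whose homology is $\m$-power torsion and lies in positive degrees. Let $\delta:M\to Z$ be a morphism in the derived category. Then there is a $c$ such that $P\otimes\delta$ is zero on homology for every $c$-deep complex $P$.
\end{lem}

\begin{proof}
By truncating the $\m$-power torsion part of an injective resolution, we may assume that all $Z_j$ are $\m$-power torsion and that $Z_j=(0)$ for $j\le0$. Represent $\delta$ by a chain map $F\to Z$, where $F$ is a minimal free resolution of $M$. Choose $a$ such that $\delta(\m^aF_j)=(0)$ for $j\le d$. By the Artin--Rees lemma choose $c$ such that
$$\m^cF_{j-1}\cap\partial F_j\subseteq\partial(\m^aF_j)\qquad(1\le j\le d).$$

Let $P$ be $c$-deep. A class in $\rmH_i(P\otimes M)$ lifts to a cycle $\sum_{j=0}^d\zeta_j$ of $P\otimes F$, with $\zeta_j\in P_{i-j}\otimes F_j$. It is constructed by choosing a lift $\zeta_0$ and successively solving $\partial_F\zeta_j=\pm\partial_P\zeta_{j-1}$. The right side lies in $P_{i-j}\otimes\m^cF_{j-1}$, so we can take $\zeta_j\in P_{i-j}\otimes\m^aF_j$ for $j\ge1$. These components are killed by $\delta$. So is $\zeta_0$, because $Z_0=(0)$.
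\end{proof}

We recall Schenzel's criterion \cite[Theorem 2.3]{Sc}. A local ring with a dualizing complex is Buchsbaum if and only if the truncation of that complex which removes the canonical module is quasi-isomorphic to a complex of vector spaces over the residue field.

Suppose that $B$ is Buchsbaum on the punctured spectrum. Then $\dim A/\fa\le1$. Let $\Sigma$ be the finite set of non-maximal primes containing $\fa$, and let $V$ be the product of the normalizations of the rings $A/\p$ with $\p\in\Sigma$. For $\p\in\Sigma$ the complex $D_\p$ is a shift of the truncated dualizing complex of $B_\p$. The criterion therefore gives
\begin{equation}\label{formal}
D_\p\cong\bigoplus_{l<d}K^l_\p[l],\qquad\p K^l_\p=(0)\quad(l<d).
\end{equation}
For $l<d$ put $W^l=\rmH^0_\m(K^l)$ and $M^l=K^l/W^l$. Then $M^l$ is a torsionfree $A/\fa$-module. We write $VM^l$ for the $V$-module it generates in $\bigoplus_{\p\in\Sigma}K^l_\p$.

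\begin{prop}\label{deg}
Suppose that $B$ is Buchsbaum on the punctured spectrum. There is a $c$ such that $\m^cW^l=(0)$ for all $l<d$, and such that for every $c$-deep complex $P$ the module $\rmH_i(P\otimes D)$ has a filtration with factors
$$\rmH_{i-l}(P\otimes W^l)\quad\text{and}\quad\rmH_{i-l}(P\otimes M^l)\qquad(l<d).$$
\end{prop}

\begin{proof}
Let $D_{\ge l}$ be the truncation of $D$ which keeps the homology in degrees $\ge l$. It suffices to show that the connecting maps of the finitely many triangles
$$D_{\ge l+1}\to D_{\ge l}\to K^l[l]\qquad\text{and}\qquad W^l\to K^l\to M^l$$
become zero on homology after tensoring with a sufficiently deep $P$. Lemma \ref{van} applies directly to $M^l\to W^l[1]$.

Up to a shift, the other connecting map is $\delta:K^l\to Y=D_{\ge l+1}[1-l]$. The homology of $Y$ lies in degrees $\ge2$ and is killed by a power of $\fa$. By \eqref{formal}, $\delta$ vanishes at every non-maximal prime. As $\Hom(K^l,Y)$ is finitely generated, a power of $\m$ kills $\delta$. Choose $s\in\m$ outside the primes in $\Sigma$. The composite $K^l\to Y\to Y_s$ is zero, so $\delta$ factors through the fiber $Z$ of $Y\to Y_s$. The homology of $Z$ is $\m$-power torsion and lies in degrees $\ge1$. Thus Lemma \ref{van} applies again.
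\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The implication $(2)\Rightarrow(1)$ is clear. The implication $(1)\Rightarrow(3)$ follows from Theorem \ref{neg}, since $\Gamma(I)\subseteq\Lambda(I)$.

Assume (3) and put $Y=\bigoplus_{l<d}VM^l[l]$. The module $H$ of morphisms $D\to Y$ in the derived category is finitely generated and supported in $\Sigma\cup\{\m\}$. For $s\in\m$ outside the primes in $\Sigma$ we therefore have $H_s=\prod_{\p\in\Sigma}H_\p$. By \eqref{formal}, some $f\in H$ is an isomorphism at every $\p\in\Sigma$. The total homology of the cone $Z$ of $f$ has finite length, say $b$. The total homology of $\mathbb F^n(\ba)^*\otimes Z$ then has length at most $b\beta_n$, whence
$$|\psi_n(\ba;D)-\psi_n(\ba;Y)|\le2b\beta_n.$$
If $\cl Q=\cl{Q'}$, it follows from \eqref{hilb} and Lemma \ref{dvr} that
$$|\ell(B/Q^nB)-\ell(B/Q'^nB)|\le4b\beta_n\qquad(n\geq1).$$
The right side is $O(n^{d-1})$ and does not depend on $Q$ or $Q'$. So $|\e^1_Q(B)-\e^1_{Q'}(B)|$ is uniformly bounded, and (2) follows by (F3).
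\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
$(3)\Rightarrow(2)$. Take $c$ as in Proposition \ref{deg}, and let $Q=(\ba)\subseteq\m^c$. The complex $\mathbb F^n(\ba)^*$ is $c$-deep for every $n$, so
$$\psi_n(\ba;D)=\sum_{l<d}\psi_n(\ba;W^l[l])+\sum_{l<d}\psi_n(\ba;M^l[l]).$$
The first sum is independent of $\ba$, because $QW^l=(0)$. The second depends only on $\cl Q$, by Lemma \ref{dvr}. Now apply \eqref{hilb}.

$(2)\Rightarrow(1)$. This follows from (F3).

$(1)\Rightarrow(3)$. By Theorem \ref{neg}, $B$ is Buchsbaum on the punctured spectrum. We may assume $N\ge \max\{c,1\}$, with $c$ as in Proposition \ref{deg}. Suppose that $\rho M^l\not\subseteq M^l$ for some $\rho\in V$ and $l<d$. Then $\dim K^l=\dim A/\fa=1$, and $2\le l\le d-1$ by (F1).

Choose a system of parameters $z_1,\dots,z_{d-1},s$ of $A$ in $\m^N$ such that $\bz=z_1,\dots,z_{d-1}$ lies in $\fb$. The ring $V$ is a direct factor of the normalization $V'$ of $A/\sqrt{(\bz)}$, and we lift $\rho$ to $V'$. For some $e\ge1$ the element $s^e\rho$ is the image of an element $w\in A$. Then $w$ is integral over $(s^e)$ modulo $\sqrt{(\bz)}$, and hence also modulo $(\bz)$. So there is a relation
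$$w^m+\alpha_1s^ew^{m-1}+\dots+\alpha_ms^{em}\in(\bz)\qquad(\alpha_i\in A).$$
Let $n>em$, and put $Q=(s^n,\bz)$ and $w'=s^{n-e}w$. Multiplying the relation by $s^{(n-e)m}$ and using $(n-e)m\ge n(m-1)$, we get
$$w'^m+\alpha_1s^nw'^{m-1}+\dots+\alpha_ms^{nm}\in Q^m.$$
Thus $Q$ is a reduction of $I=Q+(w')\subseteq\m^N$.

Let $\bu=s^n,z_1,\dots,z_{d-3}$ and $C=\rmH^1_\m(B/\bu B)$. As in Lemma \ref{key}, the higher Koszul homology of $\bu$ on $B$ has finite length. Hence \eqref{dual} and the self-duality of the Koszul complex give $C^\vee\cong\rmH_{d-1}(\bu;D)$. By Proposition \ref{deg} this module has the subquotient
$$\rmH_{d-1-l}(\bu;M^l)\cong(M^l/s^nM^l)^{\binom{d-3}{d-1-l}},$$
where we have used that $\bz$ kills $M^l$ and that $s$ is $M^l$-regular. The binomial coefficient is positive. The element $w'$ acts on $M^l$ as $s^n\rho$, so it does not kill $M^l/s^nM^l$. Hence $w'C\ne(0)$. Lemma \ref{key} now gives $\sharp\Gamma(I)\ge2$, contrary to (1).
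\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We have $B=B_0[[t]]$. Let $\p$ be the prime of $B$ generated by the maximal ideal of $B_0$. If Problem \ref{prob} has an affirmative answer, then $B_\p$ is Buchsbaum by Theorem \ref{B}. The closed fiber of the flat local map $B_0\to B_\p$ is a field. This map therefore preserves colengths and multiplicities of parameter ideals, so $B_0$ is Buchsbaum.

Conversely, let $B_0$ be Buchsbaum. Up to a shift, $D$ is obtained from the truncated dualizing complex of $B_0$ by flat base change. By Schenzel's criterion it is a direct sum of shifts of $k[[t]]$. By \eqref{hilb}, Lemma \ref{dvr}, and (F3), $\e^1_Q(A)$ depends only on $\cl Q$.
\end{proof}

\section{Examples}

We close with two examples built from one construction. Let $k$ be algebraically closed, and let $S=k[[X,Y]]$ with maximal ideal $\n$. The forms
$$q_1=X^2,\qquad q_2=Y^2,\qquad q_3=X^2+XY+Y^2$$
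are pairwise coprime and are a basis of the quadratic forms. Let $\phi_1,\phi_2,\phi_3:E\to F$ be linear maps between finite-dimensional vector spaces. They define a graded $S$-module
$$C=E\oplus(XE\oplus YE)\oplus F$$
in degrees $0,1,2$, on which $q_i$ acts by $\phi_i$.

Let $\Omega$ be the first syzygy of $C$ over $S$, and let $A=S\ltimes\Omega$ be the idealization. Then $A$ is a complete unmixed local ring of dimension two, and $\rmH^1_\m(A)\cong C$ with $A$ acting through $S$. Put $I=\n^2\times\Omega$. Two elements of $I$ generate a reduction exactly when the quadratic parts of their images in $S$ are coprime.

Let $Q=(a,b)$ be such a reduction, and let $\sum c_iq_i$ be the quadratic part of $a$. Lemma \ref{h} gives
$$h_A(a)=\ell(C)-\rank\textstyle\sum c_i\phi_i.$$
By Corollary \ref{cm}, $-\e^1_Q(A)$ is the least value of $h_A$ on $Q\setminus\m Q$. Moreover, by \cite[Proposition 2.1]{G2},
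\begin{equation}\label{two}
\ell(A/Q^{n+1})=\e^0_I(A)\binom{n+2}2+\ell(\Ker\Phi_n)\qquad(n\ge0).
\end{equation}
Here $\Phi_n:C^{n+1}\to C^{n+2}$ sends $(\alpha_0,\dots,\alpha_n)$ to $(a\alpha_i+b\alpha_{i-1})_{0\le i\le n+1}$, with $\alpha_{-1}=\alpha_{n+1}=0$.

\begin{ex}
Condition $(\sharp)$ does not make the Hilbert \emph{function} independent of the minimal reduction.
\end{ex}

\begin{proof}
Take $E=k^4$, $F=k^2$, and
$$\sum c_i\phi_i=\begin{pmatrix}c_1&c_2&c_3&0\\0&c_1&c_2&c_3\end{pmatrix}.$$
This matrix has rank two whenever $c\ne0$. So $h_A(a)=-\e^1_Q(A)$ for every minimal reduction $Q$ and every $a\in Q\setminus\m Q$. By Lemma \ref{unm} and Corollary \ref{cm} (3), $\Proj\calR(Q)$ is Cohen-Macaulay at all its closed points. Thus $(\sharp)$ holds. However, $\Ker\phi_1\cap\Ker\phi_2$ has dimension one, while $\Ker\phi_1\cap\Ker\phi_3=(0)$. By \eqref{two}, $\ell(A/(q_1,q_2))=\ell(A/(q_1,q_3))+1$.
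\end{proof}

\begin{ex}
The coefficient $\e^1_Q(A)$ can be constant on the minimal reductions of $I$ while $\e^2_Q(A)$ is not. Hence the hypothesis on embedded components in Theorem \ref{A} cannot be omitted, and condition (2) of that theorem is strictly weaker than $(\sharp)$ even for generalized Cohen-Macaulay rings.
\end{ex}

\begin{proof}
Take $E=k^2$, $F=k$, and $\sum c_i\phi_i=(c_1\ \ c_2)$. Every minimal reduction $Q$ contains an element acting with rank one, so $\e^1_Q(A)=1-\ell(C)$. The map $\Phi_n$ has rank $n+2$ for $(q_1,q_2)$ and rank $n+1$ for $(q_1,q_3)$. By \eqref{two}, $\e^2_Q(A)$ equals $-1$ for the first ideal and $0$ for the second.
\end{proof}

\end{document}
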